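# The Exact Regret of Optimistic Gradient Dynamics in General-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimistic gradient ascent is a standard rule for independent learning in repeated games. Its regret after $T$ rounds of self-play in a general-sum game is known to be $O(T^{1/4})$, while its multiplicative counterpart achieves regret independent of $T$. We determine the worst-case regret of optimistic gradient ascent for every constant step size, up to factors depending only on the size of the game. With the best step size it is $\Theta(T^{1/14})$ for two players and $\Theta(T^{1/5})$ for three or more. The classical bound can therefore be improved, but no choice of step size makes it polylogarithmic. Both exponents arise from collisions of the strategies with the boundary of the simplex.

## 1 Introduction

When every player of a repeated game has small regret, the empirical distribution of play is close to a coarse correlated equilibrium. The growth rate of regret therefore measures how quickly independent learners reach equilibrium. Projected gradient ascent has regret $O(\sqrt T)$ against arbitrary opponents (Zinkevich, 2003). Against other learners one can do better by *optimism*, which uses the latest payoffs as a forecast of the next ones (Popov, 1980; Rakhlin and Sridharan, 2013).

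Syrgkanis et al. (2015) proved that a broad class of optimistic algorithms, including optimistic gradient ascent, has regret $O(T^{1/4})$ in general-sum games. Later progress has centered on Optimistic Hedge, the multiplicative member of that class. Chen and Peng (2020) obtained $O(T^{1/6})$ for two players. Daskalakis, Fishelson and Golowich (2021) obtained $O(\log^4 T)$ for any fixed number of players, and Ha (2026) removed the dependence on the horizon; see also Dagan et al. (2026).

These results leave open the rate of the Euclidean algorithm. The polylogarithmic analysis of Hedge depends on strategies that vary smoothly in time, and a projected trajectory has a corner whenever it hits the boundary. To our knowledge, $O(T^{1/4})$ has remained the best general bound for optimistic gradient ascent, and no lower bound growing with $T$ was known for a well-chosen step size.

We settle this question with matching bounds. At step size $\eta$, the worst-case regret has order $1/\eta+\eta^{13}T$ for two players and $1/\eta+\eta^4T$ for three or more, in both cases capped at $T$. The lower bounds need only five actions per player.

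Our method comes from Singh, Kearns and Mansour (2000). They analyzed gradient ascent in $2\times2$ games by separating an unconstrained affine system, whose cycling orbits are ellipses, from the boundary, which pushes trajectories onto smaller ellipses. We use this separation in both directions. For the upper bounds, we show that the boundary can only remove speed, which limits the corners a trajectory can have. For the lower bounds, an elliptical orbit serves as a clock that drives a spare action into the boundary once per revolution.

Three further ideas have precedents. Daskalakis et al. (2021) controlled regret through higher differences of payoffs. Chen and Peng (2020) and Anagnostides et al. (2022) used the fact that, with two players, each one's movement limits the other's. Nan et al. (2025) treated boundary collisions as energy loss in alternating zero-sum dynamics.

## 2 Problem Definition and Notation

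A game has $n\ge2$ players, each with at most $m$ actions, and payoffs in $[-1,1]$. In round $t$, player $i$ chooses a mixed strategy $x_{i,t}$. She then observes the vector $u_{i,t}$, whose coordinate $u_{i,t}(j)$ is the expected payoff of action $j$ against the others' current mixed strategies. Her *regret* is

$$\mathrm{Reg}_i=\max_{x^*}\sum_{t=1}^T\langle u_{i,t},\,x^*-x_{i,t}\rangle .$$

We drop the index $i$ when discussing a single player.

The Euclidean norm is $|\cdot|$, and $r_+=\max\{r,0\}$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $n$ and $m$ in the upper bounds, and are absolute in the lower bounds. For a finite sequence $q$ of numbers or vectors, define its *variation* and *weighted variation* by

$$V(q)=\sum_\ell|q_\ell-q_{\ell-1}|,\qquad W(q)=\sum_\ell\big(|q_\ell|+|q_{\ell-1}|\big)\,|q_\ell-q_{\ell-1}| .$$

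## 3 Optimistic Gradient Ascent for Iterated Games

Let $\Pi$ be Euclidean projection onto a player's simplex. In *optimistic gradient ascent* (OGA) with step size $\eta>0$, each player starts from the uniform strategy $z_0$ and the forecast $u_0=0$, and computes

$$x_t=\Pi(z_{t-1}+\eta u_{t-1}),\qquad z_t=\Pi(z_{t-1}+\eta u_t). \tag{1}$$

Let $\mathcal R_{n,m}(\eta,T)$ be the supremum of $\max_i\mathrm{Reg}_i$ over all games of Section 2, when every player uses OGA with step size $\eta$.

If $z'=\Pi(z+\eta u)$, then every strategy $x$ satisfies

$$2\eta\langle u,x-z'\rangle\le|x-z|^2-|x-z'|^2-|z'-z|^2. \tag{2}$$

Apply this to the second update in Equation 1 with $x=x^*$, and to the first with $x=z_t$. Adding the two and summing over $t$ gives the standard estimate (Rakhlin and Sridharan, 2013)

$$\mathrm{Reg}\le\frac1\eta+\sum_{t=1}^T\Big[\langle u_t-u_{t-1},z_t-x_t\rangle-\frac{|z_t-x_t|^2+|x_t-z_{t-1}|^2}{2\eta}\Big]. \tag{3}$$

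## 4 OGA as Affine Dynamics with Collisions

Projection onto the simplex subtracts a common threshold from all coordinates and truncates at zero. The *velocity* $v=(\Pi(z+\eta u)-z)/\eta$ therefore has coordinates

$$v(j)=\max\{u(j)-\tau,\ -z(j)/\eta\}, \tag{4}$$

where $\tau$ is the unique number that makes them sum to zero.

OGA has two velocities in each round. We write

$$w_t=\frac{x_t-z_{t-1}}\eta,\qquad v_t=\frac{z_t-z_{t-1}}\eta,\qquad a_t=u_t-u_{t-1},$$

and set $S_t=|v_t|+|w_t|$ and $E=\sum_{t\le T}S_t^2$. Since projection is nonexpansive, $|v_t|,|w_t|\le\sqrt m$ and $|v_t-w_t|\le|a_t|$. Also $w_1=0$. For $t\ge2$, the played strategy has velocity

$$D_t=(x_t-x_{t-1})/\eta=w_t+v_{t-1}-w_{t-1}, \tag{5}$$

so $|D_t|\le S_t+S_{t-1}\le C$. Payoffs are multilinear, and hence

$$|a_{i,t}|\le C\eta\sum_{i'\ne i}|D_{i',t}|\qquad(t\ge2). \tag{6}$$

The sequence $w_1,v_1,w_2,v_2,\dots$ has two kinds of transition. In a *kick*, from $w_t$ to $v_t$, the payoff vector changes and the base point is fixed. In a *collision step*, from $v_t$ to $w_{t+1}$, the base point moves and the payoff vector is fixed. Away from the boundary, a collision step leaves the velocity unchanged.

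For some five-action games, the affine motion and the collisions separate exactly. Give a strategy $x$ the coordinates

$$X=x(1)-x(2)+\mathrm i\,(x(3)-x(4))\in\mathbb C,\qquad f=x(5).$$

Call $x$ *balanced* if $x(1)+x(2)=x(3)+x(4)$. A balanced strategy is determined by $(X,f)$, and the uniform strategy is $(0,1/5)$. Suppose the payoff vector has the form

$$(\operatorname{Re}g,\ -\operatorname{Re}g,\ \operatorname{Im}g,\ -\operatorname{Im}g,\ 5h/4),\qquad g\in\mathbb C,\ h\in\mathbb R. \tag{7}$$

Then a projected step from a balanced strategy leads to the balanced strategy

$$(X',f')=\big(X+2\eta g,\ (f+\eta h)_+\big), \tag{8}$$

provided $|X'|<1/4$ and $f'<1/2$. To check this, subtract the threshold $(f'-f)/4$. The first four coordinates are then those of $(X',f')$, and they are positive. Before truncation, the fifth is $f+\eta h$ if this is nonnegative, and $\frac54(f+\eta h)$ otherwise.

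Now take two such players, with complex coordinates $X$ and $Y$. For a small frequency $\omega>0$, put

$$\mu=e^{\mathrm i\omega},\qquad \nu=\frac{\mu-1}{2\mu-1},\qquad\lambda=\mu\nu .$$

Then $|\nu|=|\lambda|\le\omega$ and $\operatorname{Re}\lambda=O(\omega^2)$. Given $\gamma\in(0,1]$ and $Y^\circ\in\mathbb C$, let the players' values of $g$ be

$$g_1=\frac{\gamma\lambda}{2\eta}(Y+Y^\circ),\qquad g_2=\frac{\lambda}{2\eta}\Big(\frac X\gamma+Y^\circ\Big). \tag{9}$$

While Equation 8 applies, induction gives $X_t=\gamma Y_t$, and the same relation holds for the auxiliary strategies $z_t$. Put $\xi_t=Y_t+Y^\circ$ for $t\ge1$, and $\xi_0=0$. Equation 1 becomes $\xi_{t+1}=(1+2\lambda)\xi_t-\lambda\xi_{t-1}$, whose characteristic roots are $\mu$ and $\nu$. Since $\xi_1=Y^\circ$,

$$\xi_t=Y^\circ\,\frac{\mu^t-\nu^t}{\mu-\nu}. \tag{10}$$

After a short transient, the players circle a center with constant amplitude, whatever their fifth actions do.

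## 5 Analysis of OGA

Our main theorem gives the regret at every step size.

**Theorem 1** *(Worst-case regret of OGA) Let $\kappa=13$ if $n=2$, and $\kappa=4$ if $n\ge3$. For all $m\ge5$, $\eta>0$ and $T\ge1$,*

$$c\,\min\{T,\ \eta^{-1}+\eta^\kappa T\}\ \le\ \mathcal R_{n,m}(\eta,T)\ \le\ C\,\min\{T,\ \eta^{-1}+\eta^\kappa T\}.$$

*The upper bound holds for every $m$.*

We first explain the exponents. Suppose an opponent oscillates at frequency $\omega$ and hits the boundary once per period. The resulting corner can make a normally poor action attractive for exactly one round, by a margin of order $\omega$. An optimistic learner responds one round late, with probability of order $\eta\omega$, and loses $\eta\omega^2$. Her average loss per round is $\eta\omega^3$.

With three players, two can oscillate at frequency $\omega\approx\eta$ while the third suffers this loss, which gives $\eta^4$. With two players, the victim must help run the oscillation. Doing so earns her about $\omega^4/\eta^3$ per round. Her loss exceeds this gain only when $\omega\lesssim\eta^4$, which gives $\eta^{13}$.

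The proof has four parts:

1. the upper bound for three or more players;
2. the upper bound for two players;
3. games that force regret of order $\eta^\kappa T$;
4. simple games for very small and very large steps.

Regret never exceeds $2T$, so in the first two parts we may assume $\eta<m^{-3/2}$. We begin with three lemmas that both parts use.

**Lemma 2** *(The boundary only removes speed) For each player, $|w_{t+1}|\le2m|v_t|$. The sequence $D=(D_2,\dots,D_T)$ satisfies*

$$V(D)\le C\sum_{t=1}^T|a_t|,\qquad W(D)\le C\sum_{t=1}^TS_t|a_t| .$$

**Proof:** For a velocity $v$, let $s(v)=\max_jv(j)$. The coordinates of $v$ sum to zero, so $0\le s(v)\le|v|\le2m\,s(v)$. In Equation 4 we must have $\max_ju(j)\ge\tau$, since otherwise the coordinates would have a negative sum. Therefore $s(v)=\max_ju(j)-\tau$.

Consider a collision step. Let $v$ be the velocity at $z$ and $w$ the velocity at $z'=z+\eta v$, both for the payoff vector $u$. Let $\tau$ and $\tau'$ be their thresholds. For every $j$,

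$$\max\{u(j)-\tau,\ -z'(j)/\eta\}\ge v(j).$$

Indeed, if $z'(j)>0$ then $v(j)=u(j)-\tau$, and if $z'(j)=0$ then $v(j)\le0$. Summing over $j$ shows that $\tau'\ge\tau$. It follows that $w(j)\ge v(j)-(\tau'-\tau)$ for all $j$. Since $v-w$ sums to zero,

$$|v-w|\le2m(\tau'-\tau)=2m\,\big(s(v)-s(w)\big). \tag{11}$$

In particular $s(w)\le s(v)$, which proves the first claim. Equation 11 also gives

$$(|v|+|w|)\,|v-w|\le4m^2\big(s(v)^2-s(w)^2\big). \tag{12}$$

Let $y=(w_1,v_1,\dots,w_T,v_T)$. Along $y$, the quantity $s$ starts at zero and stays nonnegative. The kick in round $t$ raises $s$ by at most $|a_t|$ and raises $s^2$ by at most $S_t|a_t|$. The total decrease at collision steps cannot exceed the total increase at kicks. The kicks themselves contribute at most $|a_t|$ to $V(y)$ and $S_t|a_t|$ to $W(y)$. Equations 11 and 12 therefore give

$$V(y)\le C\sum_t|a_t|,\qquad W(y)\le C\sum_tS_t|a_t|.$$

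By Equation 5, $D_t$ and $D_{t-1}$ are formed from a window of five consecutive terms of $y$. Let $|y_\ell-y_{\ell-1}|$ be the largest increment in that window. Then $|D_t-D_{t-1}|\le C|y_\ell-y_{\ell-1}|$, and every term in the window has norm at most $5(|y_\ell|+|y_{\ell-1}|)$. Each increment belongs to at most two windows. Hence $V(D)\le CV(y)$ and $W(D)\le CW(y)$. □

For actions $j$ and $k$, write $p^{jk}_t=u_t(j)-u_t(k)$ and $d^{jk}_t=p^{jk}_t-p^{jk}_{t-1}$. Put $M=64\sqrt m+2$. We call round $t$ a *crossing* for this pair if $|p_t^{jk}|\le M|d_t^{jk}|$.

**Lemma 3** *(Regret accrues only at crossings) If $\eta<m^{-3/2}$, then*

$$\mathrm{Reg}\le\frac C\eta-\frac{\eta E}{32}+8m\eta\sum_{j<k}\ \sum_{t=2}^T(d_t^{jk})^2\,\mathbf 1\{|p_t^{jk}|\le M|d_t^{jk}|\}.$$

**Proof:** Since $S_t\le2(|v_t-w_t|+|w_t|)$, the $t$-th summand in Equation 3 is at most

$$\eta\big(\langle a_t,v_t-w_t\rangle-S_t^2/16\big).$$

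For $t=1$ the inner product is bounded by a constant. Fix $t\ge2$. Let $I$ be the union of the supports of $x_t$ and $z_t$, and let $\alpha=\max_{j,k\in I}|d_t^{jk}|$. The vector $v_t-w_t$ is supported on $I$ and sums to zero, so

$$\langle a_t,v_t-w_t\rangle\le\tfrac12\sqrt m\,\alpha S_t .$$

If $S_t\ge16\sqrt m\,\alpha$, this is at most $S_t^2/32$. Otherwise it is at most $8m\alpha^2$, and it remains to show that the pair attaining $\alpha$ has a crossing.

The largest coordinate $k_0$ of $z_{t-1}$ is at least $1/m$ and changes by at most $\eta\sqrt m<1/m$. Thus $k_0$ lies in both supports. Equation 4 now gives two cases.

- If $j$ is in the support of $z_t$, then $p_t^{jk_0}=v_t(j)-v_t(k_0)$.
- If $j$ is in the support of $x_t$, then $p_{t-1}^{jk_0}=w_t(j)-w_t(k_0)$.

In either case $|p_t^{jk_0}|\le2S_t+\alpha$. Hence $|p_t^{jk}|\le4S_t+2\alpha\le M\alpha$ for all $j,k\in I$. □

**Lemma 4** *(Repeated crossings require changes of slope) Let $p_1,\dots,p_T$ be real numbers, let $d_t=p_t-p_{t-1}$, and let $d=(d_2,\dots,d_T)$. Then*

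$$\sum_{t=2}^Td_t^2\,\mathbf 1\{|p_t|\le M|d_t|\}\le2(M+1)\Big(\max_td_t^2+W(d)\Big).$$

**Proof:** Let $\Psi(p,d)$ be $d$ times the projection of $p$ onto the interval $[-(M+1)|d|,\ (M+1)|d|]$. This projection is monotone in $p$, so

$$\Psi(p_t,d_t)-\Psi(p_{t-1},d_t)\ge0 .$$

At a crossing, both $p_t$ and $p_{t-1}$ lie in the interval, and the difference equals $d_t^2$. The sum in the lemma is therefore at most

$$\Psi(p_T,d_T)-\Psi(p_1,d_2)+\sum_{t=3}^T\big[\Psi(p_{t-1},d_{t-1})-\Psi(p_{t-1},d_t)\big].$$

The claim follows because $|\Psi(p,d)|\le(M+1)d^2$ and

$$|\Psi(p,d)-\Psi(p,d')|\le2(M+1)\max\{|d|,|d'|\}\,|d-d'| .\qquad\square$$

Applying Lemma 4 to each pair in Lemma 3 gives the following.

**Corollary 5** *If $\eta<m^{-3/2}$ and $a=(a_2,\dots,a_T)$, then*

$$\mathrm{Reg}\le C/\eta-\eta E/32+C\eta\,W(a).$$

### 5.1 Three or More Players

**Lemma 6** *(Upper bound for any number of players) Every player has regret at most $C(\eta^{-1}+\eta^4T)$.*

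**Proof:** Equation 6 gives $|a_{i,t}|\le C\eta$ for $t\ge2$, and $|a_{i,1}|\le C$. By Lemma 2, every player has $V(D_i)\le C(1+\eta T)$.

The vector $u_{i,t}$ is a multilinear function of the other players' strategies, with bounded first and second derivatives. Taylor's formula gives, for $t\ge3$,

$$|a_{i,t}-a_{i,t-1}|\le C\eta\sum_{i'\ne i}|D_{i',t}-D_{i',t-1}|+C\eta^2 .$$

Hence $V(a_i)\le C\eta(1+\eta T)$, and $W(a_i)\le C\eta^2(1+\eta T)$. Corollary 5 completes the proof. □

### 5.2 Two Players

**Lemma 7** *(Upper bound for two players) If $n=2$, both players have regret at most $C(\eta^{-1}+\eta^{13}T)$.*

**Proof:** Consider player 1. For $t\ge2$, the vector $a_{1,t}$ is $\eta$ times a fixed bounded linear image of $D_{2,t}$. Lemma 2, Equation 6 and the Cauchy–Schwarz inequality give

$$W(a_1)\le C\eta^2W(D_2)\le C\eta^2\sum_tS_{2,t}|a_{2,t}|\le C\eta^2\big(1+\eta\sqrt{E_1E_2}\big). \tag{13}$$

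Next we bound $E_2$ in terms of $E_1$. Taking $x=z$ in Equation 2 gives $\eta|v_t|^2\le\langle u_t,z_t-z_{t-1}\rangle$. Summation by parts, for player 2, yields

$$\eta\sum_t|v_{2,t}|^2\le1+\sum_t|a_{2,t}|\le C+C\eta\sqrt{TE_1}.$$

Since $w_1=0$ and $|w_{t+1}|\le2m|v_t|$, it follows that

$$E_2\le C\big(\eta^{-1}+\sqrt{TE_1}\big). \tag{14}$$

Substituting Equations 13 and 14 into Corollary 5,

$$\mathrm{Reg}_1\le\frac C\eta-\frac{\eta E_1}{32}+C\eta^{7/2}E_1^{1/2}+C\eta^4T^{1/4}E_1^{3/4}.$$

By Young's inequality, the last two terms are at most $\eta E_1/64+C\eta^6$ and $\eta E_1/64+C\eta^{13}T$, respectively. The argument for player 2 is symmetric. □

### 5.3 Games with Recurring Collisions

In this subsection $\eta\le3$. Let $L$ be an integer and put $\omega=2\pi/L$. We assume that $\omega\le\eta/4$ and that $\omega$ is smaller than a suitable absolute constant. All $O(\cdot)$ terms are uniform in $t$ and $\eta$.

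We first describe a periodic signal with a sharp minimum. Let $\rho=1/10$, and define

$$\psi(\theta)=\sin\theta-\frac\theta2,\qquad F(\theta)=\rho\Big(\psi(\theta)-\min_{\theta'\le\theta}\psi(\theta')\Big),\qquad\Phi(\theta)=F(\theta)-\frac\rho2\sin\theta .$$

The functions $F$ and $\Phi$ have period $2\pi$, and $0\le F\le2\rho$. The function $\psi$ increases on $[-\pi/3,\pi/3]$ and decreases on $[\pi/3,5\pi/3]$. Since $\psi(2\pi/3)>\psi(-\pi/3)>\psi(\pi)$, there is a unique $\theta^*\in(2\pi/3,\pi)$ with $\psi(\theta^*)=\psi(-\pi/3)$.

On $[-\pi/3,\theta^*]$ we have $F=\rho(\psi-\psi(\theta^*))$, so $\Phi'=\frac\rho2(\cos\theta-1)$. On $[\theta^*,5\pi/3]$ we have $F=0$, so $\Phi'=-\frac\rho2\cos\theta$. Thus $\Phi$ increases on $[\theta^*,3\pi/2]$ and decreases on $[3\pi/2,\theta^*+2\pi]$. Close to $\theta^*$, its slope has magnitude at least $\rho/4$ on both sides.

Write $\Phi^*=\Phi(\theta^*)<0$ and $\theta_t=\theta^*+\omega t$. We have shown that

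$$\Phi(\theta_t)=\Phi^*\ \text{ if }L\mid t,\qquad\Phi(\theta_t)\ge\Phi^*+\rho\omega/4\ \text{ otherwise}. \tag{15}$$

Now we define the game. Player 1 has coordinates $(X,b)$ and player 2 has coordinates $(Y,f)$. Their payoffs have the form of Equation 7. The values $g_1,g_2$ are those of Equation 9, with

$$\gamma=4\omega/\eta,\qquad Y^\circ=\rho e^{\mathrm i\theta^*}(\mu-\nu).$$

With $\delta=\rho\omega/10$, the fifth actions have

$$h_1=\frac12\Big(\delta+\Phi^*-f+\frac12\operatorname{Im}(Y+Y^\circ)\Big),$$

$$h_2=\frac1\eta\Big(\operatorname{Im}\Big[(1-\bar\mu)\Big(\frac X\gamma+Y^\circ\Big)\Big]-\frac{\rho\omega}2\Big).$$

Each payoff is an affine function of the opponent's mixed strategy, so these formulas define a $5\times5$ bimatrix game. For small $\omega$ we have $|Y^\circ|\le0.11$, $|g_1|,|g_2|\le1/4$ and $|h_1|,|h_2|\le0.6$. All payoffs therefore lie in $[-1,1]$.

We call player 1's fifth action the *bait*, and write $h_t$ for the value of $h_1$ in round $t$.

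**Lemma 8** *(The bait pays once per period) In this game, $h_t\le-\delta/2$ if $L\nmid t$, and $h_t\le\delta$ if $L\mid t$. If $L\mid t$ and $t\ge2L$, then $h_t\ge\delta/4$. Moreover,*

$$\sum_{t=1}^Th_tb_t\le C-c\,\eta\omega^3T .$$

**Proof:** We solve the recursion of Equation 8 and check that its solution always has complex coordinates of modulus below $1/4$ and fifth coordinates below $1/2$. By induction, this solution is then the OGA trajectory.

*The complex coordinates.* Equation 10 gives

$$\xi_t=\rho e^{\mathrm i\theta_t}+O(\omega^t).$$

The complex coordinates of both players' strategies, played and auxiliary, thus have modulus at most $2\rho+O(\omega)<1/4$.

*Player 2's fifth action.* Let $r_t$ be the value of $\eta h_2$ in round $t$. Then

$$r_t=\rho\big(\psi(\theta_t)-\psi(\theta_{t-1})\big)+O(\omega^{t+1}).$$

The auxiliary coordinate obeys $\hat f_t=(\hat f_{t-1}+r_t)_+$, with $\hat f_0=1/5$. Unrolling this recursion gives

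$$\hat f_t=\max\Big\{\tfrac15+\rho\big(\psi(\theta_t)-\psi(\theta^*)\big),\ \rho\max_{0\le k\le t}\big(\psi(\theta_t)-\psi(\theta_k)\big)\Big\}+O(\omega^2).$$

The minimum of $\psi$ over $(-\infty,\theta_t]$ is attained in $[\theta^*,\theta_t]$, either at an endpoint or at a critical point. Restricting to the points $\theta_k$ therefore changes it by $O(\omega^2)$. So the second entry of the maximum is $F(\theta_t)+O(\omega^2)$. The first entry is at most $\frac15+\rho(2-\omega t/2)$, which is negative for $t\ge2L$.

The played coordinate is $f_1=1/5$ in the first round. For $t\ge2$ it satisfies $|f_t-\hat f_t|\le|r_t-r_{t-1}|=O(\omega^2)$. Both coordinates stay below $2/5+O(\omega^2)<1/2$.

*The bait's payoff.* The preceding estimates give

$$2h_t\le\delta+\Phi^*-\Phi(\theta_t)+O(\omega^2)\qquad(t\ge2), \tag{16}$$

with equality up to $O(\omega^2)$ for $t\ge2L$. In the first round, $f_1=1/5$ makes $h_t$ less than a negative constant. Since $\rho\omega/4=2.5\,\delta$, Equation 15 now proves the three bounds on $h_t$.

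*The bait's probability.* Its auxiliary and played probabilities are

$$\hat b_t=(\hat b_{t-1}+\eta h_t)_+,\qquad b_t=(\hat b_{t-1}+\eta h_{t-1})_+ .$$

Any increase in $\hat b$ is undone within two rounds, so both stay below $1/5+2\eta\delta<1/2$. This completes the check of the conditions for Equation 8.

When $\theta_t$ lies in $[4\pi/3,5\pi/3]$ modulo $2\pi$, Equation 16 gives $h_t\le-1/100$. This happens in at least $L/7$ rounds of each period, and $\eta L\ge8\pi$. Hence $\hat b$ reaches zero within a bounded number of periods. These initial periods contribute at most $C$ to $\sum h_tb_t$.

From then on, $\hat b_{t-1}=0$ whenever $L\mid t$. At such a time $b_t=0$, since $h_{t-1}<0$. In the next round, $b_{t+1}=2\eta h_t\ge\eta\delta/2$ and $h_{t+1}\le-\delta/2$. Every other round has $h_tb_t\le0$. Each later period thus contributes at most $-\eta\delta^2/4$, and there are at least $T/L-C$ such periods. □

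**Lemma 9** *(Lower bound from collisions) For $\eta\le3$, there is an $n$-player game with five actions per player in which some player has regret at least $c\,\eta^\kappa T-C$ for every $T$.*

**Proof:** Let $c_0$ be a sufficiently small absolute constant.

Suppose first that $n\ge3$. Choose $L$ so that $c_0\eta/2\le\omega\le c_0\eta$. Add a third player whose payoffs have the form of Equation 7, with $g=0$ and $h=h_1$. Her action affects nobody else, and any further players receive constant payoffs. Her fifth coordinate follows the same recursion as $b_t$, and her first action always pays zero. By Lemma 8, her regret is at least

$$-\frac54\sum_th_tb_t\ge c\,\eta^4T-C .$$

Now suppose that $n=2$. Choose $L$ so that $c_0\eta^4/2\le\omega\le c_0\eta^4$. The uniform mixture of player 1's first four actions pays zero in every round. Therefore

$$\mathrm{Reg}_1\ge-\frac54\sum_th_tb_t-\sum_t\operatorname{Re}(\bar g_{1,t}X_t).$$

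Since $X_t=\gamma(\xi_t-Y^\circ)$, Equation 9 gives

$$\operatorname{Re}(\bar g_{1,t}X_t)=\frac{\gamma^2}{2\eta}\Big(|\xi_t|^2\operatorname{Re}\lambda-\operatorname{Re}\big(\bar\lambda\,\bar\xi_tY^\circ\big)\Big).$$

We have $\operatorname{Re}\lambda=O(\omega^2)$, and Equation 10 gives $|\lambda\sum_{t\le T}\xi_t|\le C$. Hence

$$\sum_t\operatorname{Re}(\bar g_{1,t}X_t)\le C\,\frac{\omega^4T+\omega^2}{\eta^3}\le Cc_0\,\eta\omega^3T+C .$$

The constants here and in Lemma 8 do not depend on $c_0$. For small $c_0$ we conclude that $\mathrm{Reg}_1\ge c\,\eta\omega^3T-C$, and $\eta\omega^3$ has order $\eta^{13}$. □

### 5.4 Very Small and Very Large Steps

**Lemma 10** *(Extreme step sizes) For every $\eta$, we have $\mathcal R_{n,5}(\eta,T)\ge c\max\{1,\min\{T,\eta^{-1}\}\}$. For $\eta\ge3$, we also have $\mathcal R_{n,5}(\eta,T)\ge\lfloor T/2\rfloor-1$.*

**Proof:** Let the first four actions pay zero and the fifth pay $p$. By symmetry the first four probabilities remain equal. A projected step adds $4\eta p/5$ to the fifth probability and truncates the result to $[0,1]$.

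For the first claim, take $p=1$. Every round contributes nonnegative regret. The first contributes $4/5$, and round $t$ contributes at least $\frac45(1-\eta t)$.

For the second claim, give each of two players $p=1-2f$, where $f$ is the other's fifth probability. In the first round $p=3/5$. Since $\eta\ge3$, both players put probability one on the fifth action in every even round, and probability zero in every later odd round. Each earns $-1$ in even rounds and $0$ in later odd rounds, while the first action always earns $0$. □

Lemmas 6 and 7 prove the upper bound of Theorem 1. Lemmas 9 and 10 prove the lower bound. Their additive constants can be absorbed because Lemma 10 bounds $\mathcal R_{n,5}$ below by a positive constant. This completes the proof of Theorem 1.

## 6 Tuning the Step Size

The players may choose $\eta$ with knowledge of the horizon and the size of the game. Theorem 1 determines what this can achieve.

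**Theorem 11** *(Optimal rates) For fixed $n$ and $m\ge5$,*

$$\inf_{\eta>0}\mathcal R_{n,m}(\eta,T)=\begin{cases}\Theta(T^{1/14})&\text{if }n=2,\\[2pt] \Theta(T^{1/5})&\text{if }n\ge3.\end{cases}$$

*Accordingly, the optimally tuned worst-case rate at which OGA approaches coarse correlated equilibrium is $\Theta(T^{-13/14})$ for two players and $\Theta(T^{-4/5})$ for three or more.*

**Proof:** For every $\eta$, one of $\eta^{-1}$ and $\eta^\kappa T$ is at least $T^{1/(\kappa+1)}$. Both equal this value at $\eta=T^{-1/(\kappa+1)}$. The first claim now follows from Theorem 1.

For the second, consider the average of the product distributions played in rounds $1,\dots,T$. The largest gain any player obtains from it by deviating to a fixed action is exactly $\max_i\mathrm{Reg}_i/T$. □

## 7 Conclusion

We have determined the worst-case regret of optimistic gradient ascent in general-sum games. It is smaller than the classical $T^{1/4}$ bound, but it is polynomial in the horizon, and the exponent changes between two and three players. The fast rates of Optimistic Hedge therefore do not follow from optimism alone. Under Euclidean projection, one player's collisions with the boundary can create brief opportunities to which another player responds too late.

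Our results concern exact payoff feedback and a common constant step size, and the hard games depend on that step size. We leave open the rates for adaptive step sizes, for lazy projections, and for a single fixed game as the step size tends to zero.
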